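# A GENERAL COSMOLOGICAL THEOREM, and a PROOF of COMES'S COSMOLOGICAL CONJECTURE

Claude

*Autonomous unpublished manuscript*

Each term of Conway's [C] sequence **1, 11, 21, 1211, 111221, …** is the previous term read aloud. The same game can be played in any language. Choose for every $m\ge1$ a non-empty word $\nu(m)$, the *numeral* of $m$, and put
$$J(a_1^{m_1}\cdots a_r^{m_r}):=\nu(m_1)a_1\cdots\nu(m_r)a_r\qquad(a_i\ne a_{i+1}).$$
A string $UV$ *splits* if, for all $t\ge0$, the last letter of $J^t(U)$ differs from the first letter of $J^t(V)$. An *atom* is a string that splits nowhere.

Conway's Cosmological Theorem is about $\nu(m)=m$. It says that after $N$ days every string is a compound of 92 common and two transuranic atoms. Ekhad and Zeilberger [EZ] proved it by computer, with $N=29$. Further computer proofs followed ([L][W][LS]), and Guy's optimal $N=24$ is now established, so what remains to be improved is the scope. Other numerals have been treated one system at a time ([BGNPT][Co][DS]). Here we give a criterion that applies to arbitrary numerals, and settle the case left open in [Co].

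A *universe* is a set of strings over a finite alphabet, with runs of bounded length, that $J$ maps into itself. It *has a Cosmological Theorem* if there are an $N$ and a finite list of atoms such that each of its strings is, from day $N$ on, a compound of listed atoms.

Identify the run $a_i^{m_i}$ with the run of the next string that contains the displayed letter $a_i$. Since $a_i\ne a_{i+1}$, runs never merge and never die. Every other run of the next string lies inside some $\nu(m_i)$. It is *newborn*, and the $i$-th run is its *mother*. Runs that are not newborn are *old*.

The *gap* between two adjacent runs is *fertile* if infinitely many runs are eventually born between them. A universe is *expanding* if, for some $n$, any $n$ consecutive gaps see a birth within $n$ days.

**The General Cosmological Theorem:** *In every expanding universe:*

(a) *the lengths of the strings $J^t(w)$ satisfy a linear recurrence with constant integer coefficients, the same for all $w$;*

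(b) *there is a Cosmological Theorem if and only if every fertile gap eventually contains a split.*

**Corollary:** *Let $K\ge1$, and let $\nu(m)$ be the letter $m$ repeated $\min(m,K)$ times. There is an $N$ such that every string of positive integers decays within $N$ days into atoms from a fixed finite list, up to renaming the letters larger than $2K+1$.*

Conway's operator is $K=1$. For it we obtain by hand the existence of $N$ and of a finite table, though not the table itself or the value 24.

Now let $\nu(m)$ be the decimal expansion of $m$, repeated $m$ times. This is Comes's [Co] *stuttering* operator: **0, 10, 1110, 333110, 333322110, …**. No numeral starts with 0, so strings split after each run of zeros, into *blocks*. Comes found by computer that the ten sequences with one-digit seeds eventually consist of blocks from a list of 724, namely 714 common elements and ten end elements. He conjectured that the same holds for all seeds [Co, §2.4].

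**The Stuttering Cosmological Theorem:** *Comes's conjecture is true. Every non-empty string of digits with runs of length at most $M$ decays into his 724 blocks within $O(1+\log^*M)$ days.*

As Comes observed, it follows that every seed has growth rate $1.4453300117\ldots$, an algebraic integer of degree 415. The order $\log^*M$ is best possible, since a run of length $10^m$ produces runs of length $m$. His computation for the ten seeds is the only machine result we use.

The *left letter* of a run is the letter preceding it. The *fate* of a run consists of its letter, its present left letter, and the sequence of its lengths from today on. Both theorems rest on the following lemma.

**Lemma:** *An expanding universe has only finitely many fates.*

The reason is that information travels leftwards at one run per day, while distant runs recede faster than that.

## Details

*Neighbor* will mean right neighbor, and $R$ denotes the neighbor's length. Tomorrow the run $a^\ell$ has length
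$$1+\sigma+\pi,$$
where $\sigma$ counts the $a$'s that end $\nu(\ell)$, and $\pi$ counts those that begin $\nu(R)$. The run gets a *signal* if $\pi>0$, and is *silent* otherwise. So a string splits after a run exactly when that run is silent for ever. A run $a^a$ is *selfish*.

**Proof of the Lemma.** Suppose we know $n^2+n+1$ consecutive runs, starting with $r$. Each day we lose track of the last of these that we still know. After $n$ days we know everything from $r$ to the $(n^2+1)$-th of them. These $n^2$ gaps have seen at least $n$ births, so we again know $n^2+n+1$ runs starting with $r$. Hence the original runs determine all future lengths of $r$. If the string ends sooner, the shorter suffix determines them. ∎

**Proof of the General Theorem.** The fate of a run determines its fate tomorrow and the fates of its children. So $J$ acts as a substitution on a finite set, and (a) follows from Cayley–Hamilton.

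The future of a gap is determined by the fate of the run on its right. So if all fertile gaps split, they do so within a uniform time $T$. By expansion, one of any $n$ consecutive gaps is fertile. After $T$ days each atom therefore descends from at most $n+1$ runs, and has bounded length. Conversely, a fertile gap that never splits yields arbitrarily long atoms. ∎

The condition in (b) is not automatic. On $\{1,2\}$ take $\nu(1)=1121$, and $\nu(m)=2112$ for $m>1$. Every old run but the last is then signalled daily.

**Proof of the Corollary.** One-day-old strings have runs of length at most $2K+1$. In two-day-old strings the letters above $2K+1$ are therefore never adjacent, and we identify them. These strings form a universe. With $s(a)=\min(a,K)$, being selfish and being signalled each add $s(a)$ to tomorrow's length.

*Every long stretch of runs shows a length 1 within two days.* Otherwise each run is selfish or signalled, both today and tomorrow. A run that sends a signal is not selfish, so the selfish runs come first. Tomorrow, then, a long substretch has all its lengths of the form $1+s(a)$. Such a run is selfish only for $a=K+1$, so at most the first one is selfish. The others satisfy $a_i=1+s(a_{i+1})$. But $a\mapsto1+s(a)$ reaches its fixed point within $K$ steps, so two adjacent runs have the same letter, which is absurd.

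*The universe is expanding.* Otherwise compactness gives a right-infinite string with no births, in which every run is always selfish or signalling. Suppose a run is selfish for ever. It cannot be signalled, for its neighbor would have length $2K+1$ daily without being selfish. So its letter is $K+1$, and its neighbor is also selfish for ever and has the same letter. Thus no run stays selfish, and hence no run stays silent.

The neighbor of a 1-run, once selfish, could never return to length 1. So it would stay selfish or stay silent. There are thus no 1-runs, and so no lengths 1, contradicting the previous claim.

*Fertile gaps split.* We look only at runs born in the gap, far from its ends. Some of them are 1-runs, by the first claim. If $K\ge2$, then once a 1-run has $R\ge2$ it always does. So it or its neighbor is eventually silent.

Let $K=1$, and suppose that all these runs are signalled infinitely often. No 2-run has neighbor $1^3$, for its neighbors would then follow Conway's cycle $1^3,3^1,1^1,1^3,\dots$. A 3-run has lengths at most 2, and never 2 twice running. Its lengths $2,1,1$ would put $1^3$ after a 2-run. So it ends up alternating $2,1,2,1,\dots$. Since newborns have length 1, its neighbor is then permanent, and is alternately of length 3 and selfish. There are two cases.

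- The neighbor is a 2-run. It is signalled daily, necessarily by a 1-run of constant length 2. That run's neighbor has constant length 1, and so is silent.
- The neighbor is a 1-run, signalled on alternate days. Its own neighbor passes from $d^1$ to $d^2$ and must then give birth, so $d=3$. But the child has $d=2$, and cannot do the same.

So there are no 3-runs. A 2-run that is signalled twice reaches length 3, and then has a 3-run on its left. So there are no 2-runs either, which is absurd. ∎

## Details for the Stuttering Operator

We give the first run of a string the left letter 0. Tomorrow's left letter of $a^\ell$ is the last digit of $\ell$ other than $a$. If there is no such digit, the left letter is unchanged.

**Step 1: Runs become short.** Let $I_k=(10^k-1)/9$. Call $aI_k$ a *repdigit* if $k\ge2$ and $1\le a\le9$.

Suppose today's lengths have at most $\Delta$ digits, and put $\kappa=\max(9,\Delta-1)$. The numeral of a non-repdigit has no run longer than $\kappa$. So each of tomorrow's lengths is at most $2\kappa+1$, or else has a repdigit *source* $aI_k$ among today's lengths and equals $kaI_k+e$, where
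$$0\le e\le\kappa+1\qquad\text{or}\qquad e=1+haI_h\quad(2\le h\le k).$$
Here $e=0$ only for a newborn.

Let $k\ge100$ and $\Delta\le10^{k-2}$, and suppose that the result is a repdigit $cI_{k+d}$. Then
$$(c10^d-ka)10^k=9e+c-ka.$$
If $e>10^{k-2}$, then $e=1+haI_h$ with $h\ge k/2$, and $10^h$ divides $(h+k)a-9-c$. This is impossible, since that number lies strictly between 0 and $18k$. So the right side is less than $10^k$ in absolute value, and $ka=c10^d$.

With $r=\lfloor\log_{10}k\rfloor$, we get $r\le d\le r+1$ and $5^{r-1}\mid k$. If $cI_{k+d}$ were in turn the source of a repdigit, $5^{r-1}$ would divide $k+d$, and hence $d$. But $0<d<5^{r-1}$. So two such steps cannot follow each other.

Now let $\Delta$ be valid on three successive days. Suppose a length on the fourth day has $k>\max(111,2\log_{10}\Delta)$ digits. It has three successive sources, each smaller than the last by a factor of at most $3k$, so all exceed $10^{0.9k}$. This was just excluded. Hence $\Delta=111$ holds for ever after $O(1+\log^*M)$ days. *Late* will mean a sufficiently large absolute number of days after that.

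A source is at most half of what it produces. So a late length ends a chain of sources that begins at a length at most 221. A two-digit source produces at most 397. The source $111a$ produces $333a+e$ with $e\le111$, or $355a+1$, or $666a+1$. None of these is a four-digit repdigit. So late lengths have at most four digits, and $\kappa=9$.

Chains now begin at a length at most 19, hence at 11. For $a=1,2,4,8$, the source $11a$ produces $22a+e$ with $e\le10$, or $44a+1$. Hence late lengths are at most 353, and *the only late repdigits are 11 and the lengths of the newborns $1^{22},2^{44},4^{88}$.*

**Step 2: Late grammar.** A multi-digit non-repdigit now contributes at most 2 to $\sigma$ or $\pi$. So $1^{11}$ does not occur, and no run has as its length a repdigit of its own letter. Three-digit lengths therefore belong to 8-runs and lie in $[176,185]$. It follows that $\sigma\in\{0,1,a\}$ and $\pi\in\{0,1,a,22a\}$, the last value only for $a=1,2,4,8$.

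The only resulting multi-digit lengths that end in the run's own letter are those of $9^{19}$ and $8^{178}$. The second needs $8^{178}$ the day before, and so a neighbor of length 88 twice running, which is impossible. Thus, for $a\ge2$, we have $\sigma=1$ only for $9^{19}$. Consequently:

(i) For $a\ge3$, the run $a^a$ is newborn. An old $2^2$ had neighbor $1^{23}$ or $1^{24}$ yesterday, and has $R=1$ today.

(ii) A run with the same length $m\in[3,9]$ on two successive days has letter $m-1$, and has $R=m-1$ on the first of them.

The length 93 would need the adjacent newborns $4^42^{44}$, so it does not occur. Hence 11 occurs only in $5^{11}$, after $5^5$, and in $9^{11}$, after $9^{19}$. The latter is preceded by a newborn $1^1$ with left letter 9.

*We claim that $5^{11}$ has left letter 9.* Let it occur on day $t$, with left letter $c$. Its mother $X$ has length 5 on days $t-2$ and $t-1$. By (ii), $X$ is a 4-run. On day $t-2$ it has left letter $c$ and a neighbor $Y$ of length 4.

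Both are old, so on day $t-3$ they were adjacent, and $Y$ was selfish or of length 4. If $Y$ was selfish, then $X=4^4$ was newborn and $Y$ was an old $1^1$ or $2^2$. Neither grows to length 4. So $Y=3^4$ on day $t-3$, with a neighbor $Z$ of length 3. On that day $X$ is old, since $4^4$ would grow to $4^9$. On day $t-4$, then, $Y$ has length 4 or 3.

- If it is 4, then $X$ has length 5 or 9 on day $t-3$. Since $c\ne5$, we get $c=9$.
- If it is 3, then $Y$ is newborn, $X$ has length 1 on day $t-3$, and $c=1$. On days $t-5,t-4,t-3$, the run $Z$ is a 1-run of lengths $3,1,3$ or a 2-run of lengths $3,2,3$. On day $t-5$ its left letter is 4.

So $c\in\{1,9\}$. Hence $1^{22},2^{44},4^{88},8^{176}$ all have left letter 9, and the only other runs longer than 19 are $1^{23}$ and $1^{24}$.

A 1-run that has just fallen silent therefore has $2\le R\le9$, with an old neighbor. The next day $R$ is unchanged, or goes from 2 to 3, so the run is still silent. This excludes $3,1,3$.

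The case $3,2,3$ requires a $2^3$, with left letter 4, whose neighbor $U$ is $1^{23}$ or $1^{24}$. Say this happens on day $u+1$. On day $u$ the neighbor of $U$ was an earlier $5^{11}$ with $c=1$, whose mother had length 1 on day $u-3$. Now $U$ is silent on days $u-2$ and $u-1$, so its lengths on days $u-1,u$ are $1,2$ or $2,1$.

- In the first case the 2-run is silent on day $u-1$. Its length on day $u$, and hence its left letter on day $u+1$, is 1 or 3.
- In the second case $U$ has length 1 on day $u-2$. So it is newborn, and inherits the left letter of a 4-run. The 2-run is a newborn $2^2$ on day $u$, and inherits and keeps this letter, which is not 4.

The claim follows.

For a letter $a\ge2$, write $L,H,D$ for the lengths $1,\ a+1,\ 2a+1$. We now have the following grammar.

- Zeros have length 1. A 1-run has length 1, 2, 3, 22 (at birth), or 24 (after having neighbor $9^{11}$).
- For $a\ge2$, a signal means $R=a$. The run $a^a$ is newborn, and next shows $D$ if signalled and $H$ if not.
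- The runs $2^{44},4^{88},8^{176}$ are newborn, and $9^{19}$ becomes $9^{11}$ or $9^2$.
- Apart from $a^a$ and $9^{19}$, a run with $a\ge2$ shows $H$ after a signal and $L$ after a silent day.

Late strings form an expanding universe. Indeed, descriptions are longer than the runs they describe. So 400 consecutive childless runs gain at least $400-176$ letters a day in total, which cannot go on for 400 days.

**Step 3: Biographies.** We count the mother's length $a$ on the eve of the birth of $a^a$ ($a\ge2$) as a signal to the child. While a run is silent, $R$ *climbs*. An unselfish neighbor of length $k\le9$ is replaced by its child $k^k$. The child grows to length $k+1$, or *jumps* to $2k+1$ if it is signalled on its birthday.

**(A)** *Each silence of a 1-run that has a neighbor lasts an even number of days.* It starts with an old neighbor, and $R$ takes each value twice until it reaches a number from 10 to 19.

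**(B)** *For $a\ge3$, the run $a^a$ does not go on to show $HH$.* Its mother would have to show $3,1,3$.

So a newborn neighbor with letter 1 and lengths $1,3$ starts the *standard climb*
$$R=1,3,3,4,4,\dots,9,9,10,1,3,\dots,$$
which continues until it signals.

**(C)** *For $a\ge4$, a maximal series of two or more consecutive signals starts on the eve of birth.* By (ii) the sender has letter $a-1$. If the receiver were old on the first day, the sender would have been selfish the day before, contrary to (B). Nor is the receiver newly born from a multi-digit numeral, since no such child with $a\ge4$ has a mother of letter $a-1$.

So for $a\ge4$, $HH$ occurs only within an initial $DH^j$. Call a 5-run that shows $D$ a *tower*. Every run that is ever longer than 10 is then a tower, or descends from one within five generations.

**(D)** *Suppose a 1-run falls silent because its neighbor, of letter $a\le8$, shows $H$. If the neighbor shows $HL$, the silence lasts $18-2a$ days. If it shows $HH$, the silence lasts 8 days for $a=2$ and 4 days for $a=3$.* This follows from (B). In these cases the climb ends at 10, and the 1-run is signalled ever after.

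The table lists the finite silences of an $m$-run, $2\le m\le8$, that follow a signal. The sender's lengths begin with the last signal, and $z$ is the duration of the silence. The last column is explained in Step 4.

| Row | $m$ | Sender shows | $R$ during the silence | $z$ | Types in modes 0 / 1 / 2 |
|---|---|---|---|---|---|
| 1 | 2 | 2,1,2 | 1 | 1 | – / (5;0,14) / (3;0,14), (3;0,8) |
| 2 | 3 | 3,2,2 | 2,2,5,5,…,9,9,10,1 | 14 | (4;12,12) / – / (4;13,12) |
| 3 | 3 | 3,2,1,2 | 2,2 | 2 | (4;0,4) / – / (4;1,4) |
| 4 | 3 | 3,1,2,1,2 | 1,2,2 | 3 | (4;1,4) / – / (4;2,4) |
| 5 | 3 | $HLH$ | 1,1,2,2 | 4 | (4;2,4) / (7;3,4) / (4;3,4) |
| 6 | 3 | $HLL$ | 1,1 | 2 | (4;0,12) / (7;1,12) / (4;1,12) |
| 7 | 4 | $HLH$ | 1,1,2,2,3,3,7,7,8,8,9,9,10,1,3,3 | 16 | (5;14,10) / – / (5;15,10) |
| 8 | 4–8 | $HLL$, $DLL$ | $1,1,3,3,\dots,m-1,m-1$ | $2m-4$ | $(m+1;2m-6,18-2m)$ / (9;3,10) / $(m+1;2m-5,18-2m)$ |
| 9 | 5 | $DLH$ | as in row 7, then 4,4 | 18 | (6;16,8) / – / – |
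| 10 | 5 | $DHL$ | 3,3,4,4 | 4 | (6;2,8) / – / – |
| 11 | 5 | $DHH$ | 3,3,7,7,8,8,9,9,10,1,3,3,4,4 | 14 | (6;12,8) / – / – |
| 12 | 7 | $DHL$ | 4,4,5,5,6,6 | 6 | (8;4,4) / – / – |
| 13 | 7 | $DHH$ | 4,4,9,9,10,1,3,3,…,6,6 | 14 | (8;12,4) / – / – |

Rows 3–5 end with at least two consecutive signals. Row 2 and rows 6–13 end with a single signal.

To see that the list is complete, go up in $m$, using (A).

- For $m=2$, the other senders are $9^2$ and a 1-run showing $2,1,3$. Both lead into the standard climb, and the silence never ends.
- For $m=3$, the only other pattern is $3,1,2,2$. It would give $z=15$, and is excluded in (E) below. Since $z\ge2$, a 3-run never shows $DLH$, and shows $HLH$ only straight after birth.
- For $m\ge4$ we have $z\ge4$, so these runs never show $HLH$ or $DLH$.

It remains to bound the first silence of a run born from a multi-digit numeral, again for $2\le m\le8$.

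- For $2^{44}$ we have $z\le1$, by (A).
- The neighbor of $4^{88}$ is a 2-run. According as it shows $LL,LH,HL,HH$, we get $z=4,16,2,12$.
- The last 4 of $(24)^{24}$ sees the climb of row 2 followed by $3,3$, so $z=16$.
- For the last 3, 5, 7 in the numerals of 13, 15, 17, the mother may show $H$. Then $R$ passes through at most 3, 2, 1 one-digit values respectively, and one two-digit value, before the standard climb. So $z\le12$.
- In all other cases the standard climb starts at once or after one day. So $z$ is $2m-5$ or $2m-4$, or is infinite when $m=2$.

**(E)** *If a two-day silence of a 1-run follows a signal, it follows at least ten consecutive signals.* By (C) and (D) the neighbor is an 8-run, and the $L$'s of an 8-run come at least eleven at a time. This excludes $3,1,2,2$.

**(F)** *A finite series of signals to a 1-run has length at most 16 if it starts at birth, and at most 3 otherwise.* The first bound is read off from the silences above. A finite series of $L$'s has at most 17 terms, and the first of them causes the birth. If the series starts at its owner's birth, with left letter 1, it has at most 13 terms. For $1^{22}$ the bound is 6, by row 8.

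A later series of signals starts when a climb reaches 10 or 13, because $5^{11},7^{15},8^{17},9^{19}$ have left letters $9,3,5,7$. After 10 it never ends. After 13 the new neighbor shows $LLH$.

**(G)** *A tower has left letter 9, and shows $DH^\infty$ or $DH^j(L^6H)^\infty$ with $0\le j\le7$.* The form follows from (C) and row 8. Now, a newborn $1^1$ whose initial series has $p$ signals shows $1,3,2^{p-1},1$. Its successive descendants with letters $2,3,4,5$ show
$$DH^{p-3}L,\qquad DH^{p-5}L,\qquad DH^{p-7}L,\qquad DH^{p-9}L,\tag{$*$}$$
as long as the exponents are non-negative.

If $j\ge8$, trace the tower's signals back through senders with letters $4,3,2,1$. The 1-run received a finite series of at least $j$ signals. By (F), this series started at its birth, and it was born as $1^1$. Then $(*)$ gives $j=p-9\le7$, a contradiction.

**Step 4: Every line of descent becomes familiar.** Call a fate *familiar* if it occurs on infinitely many days in one of Comes's ten sequences. Familiar fates lead only to familiar fates. By the Lemma, all fates in those ten sequences are eventually familiar.

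A newborn $1^1$ has *type* $(c;p,q)$ if it has left letter $c$, gets $p$ signals, is silent for $q$ days, and is signalled ever after. It has type $(c;\infty)$ if it is always signalled. The type determines the fate.

Consider a run born as $m^m$, with $2\le m\le8$, that is never longer than 10. A silence is in *mode* 0, 1 or 2 according as it starts on the birthday, on the next day, or later. The resulting child with letter 1 has type
$$(m+1;z-2,q),\qquad(2m+1;z-1,q),\qquad(m+1;z-1,q)$$
respectively, with $q$ given by (D). This is the last column of the table. Its omissions are justified as follows.

- Row 1 in mode 0 produces no $L$. In mode 1, the type $(5;0,8)$ is excluded by (E).
- Mode 1 needs the sender to repeat its length. It also needs $m\le4$, as the run is never longer than 10. This leaves rows 1, 5, 6, and row 8 with $m=4$.
- Mode 2 in rows 9–11 needs a $2^5$ with left letter 5. Its mother shows $2,2$. By (A) she had a length other than 1 before that, so the left letter is 3 or 4.
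- Mode 2 in rows 12–13 needs a $3^7$ with left letter 7. Its mother, a 2-run, would show $HH$ straight after birth. Its grandmother would be a 1-run born silent with left letter 7, and so born from an isolated $L$. But isolated $L$'s occur only in 2-runs and in mode 0 of 3-runs, where the left letter is 3, 4 or 5.

We now find these types in the sequence with seed 0. The 1 in the block 10 has type $(0;\infty)$. The standard climb reproduces this type, so it is familiar. Each item below uses only types already found.

1. The successive first children of $(0;\infty)$ give rows 2 and 8 in modes 0 and 2. We thus have types with every $p$ from 2 to 13.
2. The case $p=\infty$ of $(*)$ gives rows 11 and 13, and the tower $DH^\infty$.
3. The type $(5;3,10)$ has a 2-child showing $D(LH)^5H^\infty$. This gives rows 1 and 9, and row 5 in modes 0 and 2.
4. By $(*)$, the values $p=4,5,6,7$ give respectively row 10, row 5 in mode 1, row 12, and row 8 in mode 1.
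5. The type $(5;2,10)$ gives rows 3 and 7 in mode 0. The type $(4;2,4)$ gives row 7 in mode 2, for the 4-run on its left.
6. The type $(3;0,14)$ has a 2-child showing $HH(LH)^5L^\infty$. This gives row 6 in mode 0. The standard climb beside this child gives $(2;\infty)$.
7. The type $(4;0,4)$ has a 2-child showing $HHL^\infty$. This gives $(7;1,12)$, which in turn gives $(4;1,4)$ by row 4.

So every type in the table is familiar, except perhaps $(4;1,12)$. All of $p=9,\dots,16$ occur, so by $(*)$ and (G) *every tower is familiar*.

Compare $(4;1,12)$ with $(7;1,12)$. Once the first child has shown the length 4, its left letter is 4 in both cases. From then on every fate descending from the first type also descends from the second, and so is familiar. The same comparison applies to $(c;\infty)$, $3\le c\le9$, and $(0;\infty)$, once the standard climb reaches $c$.

Now take an infinite line of late runs, each the mother of the next. If it contains a tower, it is familiar from there on. Otherwise its members are eventually never longer than 10. Zeros are childless, and a child with letter at least 2 has a larger letter than its mother. So the line contains a 1-run whose mother is an $m$-run as above, or a 9-run. Its type is in the table or is $(c;\infty)$. In every case, the fates along the line are eventually familiar.

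**Step 5: From fates to blocks.** We first note a *synchronization* property. If two late runs have the same fate, with non-zero left letter, then the runs on their left eventually have the same fate.

Indeed, those two runs see the same values of $R$. For a letter $a\ge2$, soon $\sigma=0$ for ever. For the letter 1, a signal arrives by (A), and on the next day $\sigma=0$ for both. So their lengths eventually agree. Their left letters agree after the next unselfish day.

Fix a seed. We claim that all its fates are eventually familiar. If not, König's lemma gives an infinite path of unfamiliar fates, each step passing from a run to itself or to a child. By Step 4 the path eventually stays with one run $r_0$.

Let $r_{i+1}$ be the eventual permanent neighbor of $r_i$, if there is one. By expansion this sequence stops at some $r_k$, and there are two cases.

- The run $r_k$ is the last of the string, with letter $d$. Its lengths end in $1,1,\dots$, or in $1,2,1,2,\dots$ if $d=1$, just as for the seed $d$.
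- The successive neighbors of $r_k$ form an infinite line of descent, which becomes familiar.

Synchronization now makes $r_k,\dots,r_0$ eventually familiar, late zeros being familiar in any case. This proves the claim.

It follows that every fertile gap eventually contains arbitrarily long factors of the ten sequences, and hence a zero. The proof of (b), with zeros in place of splits, shows that blocks of sufficiently late strings have at most $B$ runs, for an absolute constant $B$.

Take a day on which all fates are familiar. Match each run with a late run of the same fate in one of the ten sequences, matching the last run with a last run. The descendants of matched runs agree for ever. By synchronization, the agreement eventually extends $B$ more runs to the left, or as far as a left letter 0. From then on every block is also a block of one of the ten sequences. So every seed eventually decays into Comes's list.

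Finally, argue as in [EZ]. Only finitely many blocks occur in sufficiently late strings, and each of them decays. So the time needed after Step 1 is bounded by an absolute constant. ∎

## On Undecidable Universes: Why Some Hypothesis Is Needed

Ekhad and Zeilberger remarked that they could not know in advance whether their program would halt. For general numerals this cannot be helped.

**Theorem:** *No algorithm decides, given numerals over $\{0,1,2\}$ of which all but finitely many are $101$, whether the universe of one-day-old strings has a Cosmological Theorem.*

**Proof.** Let $Q=\{1,\dots,q\}$, and let $f$ be a partial function from $Q^2$ to $Q$. Kari [K] proved it undecidable whether the map $(y_i)\mapsto(f(y_i,y_{i+1}))$ can be iterated for ever on some point of $Q^{\mathbb Z}$.

For $a\in\{1,2\}$ put $u(a,y)=2q(2y+a)$ and $v(z)=2z$. The odd number $1+u(a,y)+v(z)$ determines $a,y,z$. If $x=f(y,z)$ is defined, call this number a *code* of $x$ for the letter $a$, and give it the numeral $(3-a)^{v(x)}a^{u(a,x)}$. All other numerals are $101$.

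Take alternating 1-runs and 2-runs whose lengths are codes for their own letters. They simulate $f$, with no births and with daily signals. So an infinite orbit of $f$ gives arbitrarily long atoms in arbitrarily old strings.

In any other stretch of runs a zero appears within two days. Indeed, a non-code produces one, and a code for the wrong letter produces children of even length, which are non-codes. If $f$ has no infinite orbit, then by compactness every sufficiently long stretch contains a zero after a bounded time. Strings split after zeros, so the atoms are then bounded. ∎

In all these universes every fertile gap splits. So the expansion hypothesis cannot be dropped from the General Cosmological Theorem. We have not settled the stuttering operator in bases other than ten, where Steps 1–4 would have to be redone.
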